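\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Throughput-Optimal Broadcast with Near-Linear Backlog\\ in Wireless Networks with Arbitrary Dynamic Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinha, Tassiulas and Modiano gave a throughput-optimal broadcast policy that uses no spanning trees, for time-varying wireless networks with an acyclic topology. With $n$ nodes and load $1-\epsilon$, their analysis bounds the number of packets missing at a node by $O(n^2/\epsilon)$. We remove the restriction on the topology and find the worst-case backlog near capacity up to a polylogarithmic factor. The network may be any directed graph with any interference constraints and bounded node capacity. Link states are i.i.d.\ over time and arbitrarily correlated across links. We give an online policy, using neither trees nor coding, with expected backlog $O(n\log^3 n/\epsilon+n^{3/2})$. A second policy achieves $O(n\log^3(n/\epsilon)/\epsilon^2)$, which is near-linear at every fixed load. Some networks force backlog $\Omega(n/\epsilon)$ even on policies that know the future. The main idea is to run one virtual unicast system for each receiver and to average these systems into a single submodular function, which determines the packets to forward.
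\end{abstract}

\section{Introduction}
In the \emph{Broadcast problem}, a stream of packets arrives at a source and every node must obtain a copy of each packet. A policy is throughput-optimal if all nodes keep up with the stream at every rate below capacity. For a live stream it also matters how far behind the nodes fall. We study this \emph{backlog} as a function of the number of nodes $n$ and the relative gap to capacity $\epsilon$.

The capacity of a static wired network is given by Edmonds' tree-packing theorem \cite{edmonds}. For wireless directed acyclic graphs (DAGs), tree-free throughput-optimal policies were found in \cite{dag} for static links and by Sinha, Tassiulas and Modiano \cite{stm} for time-varying links. The drift argument of \cite{stm} gives a backlog of order $n^2/\epsilon$, and that paper leaves networks with cycles open.

Several policies are throughput-optimal in the presence of cycles. Random useful forwarding is stable in edge-capacitated networks \cite{mtgr}, and in wireless networks with a scheduling oracle \cite{tt}. The policy of \cite{spm} keeps a queue for every reachable set of nodes, and its drift bound contains a factor $2^n$. Universal Max-Weight \cite{umw} assigns a spanning tree to every packet. Its drift bound is for one virtual queue per link rather than for the packets missing at the nodes. The algorithms of \cite{hv} run one virtual flow per receiver and reconcile the flows by network coding. For a finite batch of packets in a static undirected network, forwarding is within a factor $O(\log n)$ of the completion time of coding \cite{egp}, but such a loss in rate cannot be afforded near capacity. We know of no earlier bound on the backlog of uncoded broadcast in general time-varying networks that is near-linear in $n$.

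In this paper we prove such bounds. For bounded node capacity and, say, Poisson arrivals, our contributions are as follows.
\begin{itemize}
\item We give an online store-and-forward policy for arbitrary topologies with expected backlog $O(n\log^3n/\epsilon+n^{3/2})$. It selects packets in polynomial time. An $\Omega(n/\epsilon)$ lower bound shows that this is optimal in the worst case, up to $O(\log^3 n)$, whenever $\epsilon\le n^{-1/2}$. If packets can be cut into $\lceil\sqrt n\rceil$ pieces, the restriction on $\epsilon$ disappears.
\item We give a second policy with backlog $O(n\log^3(n/\epsilon)/\epsilon^2)$ for indivisible packets. At every fixed load its dependence on $n$ is optimal up to $O(\log^3n)$.
\item We show that both bounds hold in the long run when the statistics of the links and the arrivals are unknown.
\end{itemize}
Unlike the policy of \cite{stm}, ours are centralized and do not deliver packets in order. In-order delivery cannot achieve capacity on general graphs \cite{dag}. We also take the configurations to be i.i.d.\ over time, while \cite{stm} is stated for stationary ergodic ones. Ergodicity alone permits arbitrarily long outages, and so gives no bound in terms of $n$ and $\epsilon$.

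Several ingredients have precedents. One virtual flow per receiver is used in \cite{hv}, and we balance the flows by a linear form of back-pressure \cite{te}. Our variance estimate is a discrete-time relative of the localization of electrical flows \cite{srs,gns}, and the use of heat-kernel entropy in it follows \cite{gns}. Packet selection adapts the uncrossing in Lov\'asz's proof of Edmonds' theorem \cite{lovasz}. The central new step is Lemma~\ref{lem:env}, which combines the virtual flows without coding.

Section~\ref{sec:model} describes the model. Section~\ref{sec:backlog} defines the backlog and states the bounds. Section~\ref{sec:policy} constructs the policies, Section~\ref{sec:unknown} treats unknown statistics, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{Network Model}\label{sec:model}
The network is a directed graph $\mathcal G=(V,E)$ with $n\ge3$ nodes and a source $r$. Cycles are allowed. Links are point-to-point, and an activated link $e$ can carry $c_e\in\mathbb N$ packets in a slot. In slot $t=0,1,\dots$, a number $A(t)$ of packets arrives at $r$. The $A(t)$ are i.i.d.\ with mean $\lambda$ and finite variance $\Var(A)$. A packet that reaches a node in slot $t$ can be forwarded from slot $t+1$ on. Nodes keep copies of the packets they receive, and the network starts empty.

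\subsection{Notations and Nomenclature}
Let $N=V\setminus\{r\}$, and let $A(s,t)=\sum_{s\le j<t}A(j)$. The letters $U,W$ denote nonempty subsets of $N$, and $U+u=U\cup\{u\}$. For $z\in\mathbb R_+^E$, the capacity entering $U$ is
\[
\rho_z(U)=\sum_{(u,w)\in E:\ u\notin U,\ w\in U}z_{uw}.
\]
This function is submodular. We write $\rho_e$ when $z$ is the unit vector $\one_e$, and $e\ni w$ when $w$ is an endpoint of $e$. Inequalities between set functions are pointwise. The letter $C$ denotes an absolute constant that may change from line to line.

\subsection{Model of Time-varying Wireless Connectivity}
In slot $t$ the controller observes a configuration $\sigma(t)$ from a finite set $\Xi$. It then picks an activation vector from a set $\mathcal M_{\sigma(t)}\subseteq\{0,1\}^E$, which reflects both the links that are ON and the interference constraints. An activated link may be left unused. The $\sigma(t)$ are i.i.d.\ with an arbitrary law $p$, and are independent of the arrivals. The \emph{node capacity} is
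\[
c=\max_{\sigma\in\Xi}\ \max_{s\in\mathcal M_\sigma}\ \max_{w\in V}\ \sum_{e\ni w}c_es_e .
\]
Under primary interference with unit link capacities, $c=1$ whatever the degrees are.

\section{Definition and Characterization of Broadcast Backlog}\label{sec:backlog}
Let $\mathcal X$ be the set of vectors $x_e=c_e\sum_\sigma p(\sigma)s_{\sigma,e}$ with $s_\sigma\in\operatorname{conv}(\mathcal M_\sigma)$. These are the mean link rates of the stationary randomized activation rules. Put
\begin{equation}\label{eq:cap}
\lambda^*=\max_{x\in\mathcal X}\min_U\rho_x(U),
\end{equation}
and assume $\lambda^*>0$. Clearly $\lambda^*\le c$. No policy can broadcast at a rate above $\lambda^*$ \cite[Section 3.1]{stm}.

\begin{definition}
Let $R_v(t)$ be the number of distinct packets held by node $v$ at the start of slot $t$. The \emph{backlog} is $B(t)=\max_{v\in N}\big(A(0,t)-R_v(t)\big)$.
\end{definition}
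If $B(t)/t\to0$ w.p.~1, then the policy is a broadcast policy of rate $\lambda$ in the sense of \cite{stm}. Also, $\sum_{t\le T}B(t)$ bounds the total time that packets have spent waiting to reach any given receiver by time $T$. In this sense $\E B/\lambda$ bounds the mean delay at each receiver.

\subsection{A Lower-bound on the Backlog}
Random queues in series accumulate backlog at every stage; see, e.g., \cite{gw}. We record this familiar effect in a form that covers all policies.
\begin{framed}
\begin{proposition}\label{prop:lower}
For all $n\ge3$ and $c\in\mathbb N$ there is an $n$-node network of node capacity $c$ with the following property. If $\lambda=(1-\epsilon)\lambda^*$ with $0<\epsilon\le1/6$, then every policy, even one that knows the future, has $\E B(t)\ge c(n-2)/(72\epsilon)$ for all large $t$.
\end{proposition}
\end{framed}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

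\subsection{Upper-bounds for Arbitrary Topologies}
The network in Proposition~\ref{prop:lower} is a path. Our main result shows that near capacity no network is much worse.
\begin{framed}
\begin{theorem}\label{thm:main}
Consider any network as in Section~\ref{sec:model}, and let $\lambda\le(1-\epsilon)\lambda^*$ with $0<\epsilon\le1$. There are online store-and-forward policies $\pi_1,\pi_2$ such that, for every $t$,
\begin{align}
\E B^{\pi_1}(t)&\le C\Big(\frac{c\,n\ln^3n}{\epsilon}+n^{3/2}\Big)+\frac{3\Var(A)}{\epsilon\lambda^*},\label{eq:main1}\\
\E B^{\pi_2}(t)&\le C\,\frac{c\,n\ln^3(n/\epsilon)}{\epsilon^2}+\frac{3\Var(A)}{\epsilon\lambda^*}.\label{eq:main2}
\end{align}
Under both policies $B(t)/t\to0$ w.p.~1.
\end{theorem}
\end{framed}
The theorem is proved in Section~\ref{sec:policy}. To compare it with the lower bound, take Poisson arrivals of rate $(1-\epsilon)\lambda^*$. Let $\mathsf B(n,c,\epsilon)$ be the supremum, over $n$-node networks of node capacity $c$, of the infimum of $\limsup_t\E B(t)$ over online policies.
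\begin{framed}
\begin{corollary}\label{cor}
For $n\ge3$ and $0<\epsilon\le1/6$,
\[
\frac{cn}{216\,\epsilon}\le\mathsf B(n,c,\epsilon)\le C\,\frac{c\,n\ln^3n}{\epsilon}\cdot\min\Big\{1+\epsilon\sqrt n,\ \frac1\epsilon\Big\}.
\]
If each packet may be cut into $\lceil\sqrt n\rceil$ separately forwarded pieces, and backlog is measured by volume, then both bounds hold without the last factor.
\end{corollary}
\end{framed}
\begin{proof}
Here $\Var(A)\le\lambda^*$. Use Proposition~\ref{prop:lower} and \eqref{eq:main1}, and use \eqref{eq:main2} as well when $\epsilon\ge n^{-1/2}$. Treating $M=\lceil\sqrt n\rceil$ pieces as packets multiplies $c$ and $\lambda^*$ by $M$, and $\Var(A)$ by $M^2$. Apply Proposition~\ref{prop:lower} and \eqref{eq:main1} to the pieces and divide by $M$.
\end{proof}

\section{Low-Backlog Broadcast Policies for Arbitrary Topologies}\label{sec:policy}
As in \cite{stm}, a policy consists of an activation module and a packet-scheduling module. Our two policies share the first module. Throughout,
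\[
\delta=\epsilon/5,\qquad\beta=1-\delta,\qquad\nu=(1-2\delta)\lambda^*,
\]
and $K\ge2c$ is a parameter that will be fixed later.

\subsection{The Activation Module and the Virtual Counters}
Use a stationary randomized rule whose mean $x^0$ attains \eqref{eq:cap}, and keep each activated link $e$ with probability $\min\{1,\lambda^*/x^0_e\}$. Let $\mu_e(t)\in\{0,c_e\}$ be the resulting capacity of $e$ in slot $t$. The vectors $\mu(t)$ are i.i.d., and they and their mean $x$ satisfy
\begin{equation}\label{eq:mu}
\sum_{e\ni w}\mu_e(t)\le c,\qquad x_e\le\lambda^*,\qquad\rho_x\ge\lambda^*.
\end{equation}
By the max-flow min-cut theorem, each $v\in N$ has an acyclic $r$--$v$ flow $\varphi^v\le x$ of value $\lambda^*$. Since it decomposes into simple paths, $\sum_{e\ni w}\varphi^v_e\le2\lambda^*$ for all $w$. Put $\theta^v_e=\varphi^v_e/x_e$, with $0/0=0$.

Packets are not routed along these flows. The flows only drive a matrix $D\in\mathbb R^{N\times V}$ of \emph{virtual counters}. Suppose that all entries of $D$ lie in $[-K,K]$ at the start of a slot with capacities $\mu$. For $e=(u,w)$ and $a\in V$ set
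\begin{align}
y^v_e&=\mu_e\theta^v_e\Big(\beta+\delta\,\frac{D_{vw}-D_{vu}}{2K}\Big)\ \in\ [0,\mu_e\theta_e^v],\label{eq:y}\\
D^+_{va}&=D_{va}+\beta\lambda^*\big(\one[a=v]-\one[a=r]\big)-\sum_{e\text{ into }a}y^v_e+\sum_{e\text{ out of }a}y^v_e.\label{eq:D}
\end{align}
The slot \emph{overflows} if some entry of $D^+$ lies outside $[-K,K]$. Otherwise $D^+$ is the matrix for the next slot. The following lemma shows that $K$ of order $c\ln^2n/\epsilon$ makes overflows rare, however the links are correlated.
\begin{framed}
\begin{lemma}\label{lem:counter}
Starting from $D=0$, the probability of an overflow within $T$ slots is at most
\[
4n^2\Big(1+\frac{16\delta\lambda^*T}{K}\Big)\exp\Big(-\frac{\delta K}{160\,c\ln n}\Big).
\]
\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:counter}.\end{proof}

\subsection{A Submodular Envelope}
Let $f(U)$ be the number of packets that have arrived and are held by no node of $U$. Then $B=\max_Uf(U)$. A packet held by the node set $S$ contributes $\one[S\cap U=\emptyset]$ to $f(U)$, so $f$ is supermodular. By convention, every set function is $0$ at $U+r$. Thus, for any $u\in V\setminus U$, the difference $f(U)-f(U+u)$ counts the packets that are at $u$ and nowhere in $U$. We will keep $f$ below a function of the following kind.
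\begin{definition}
A set function $F$ is \emph{$a$-steep} if $F(U)+F(W)\ge F(U\cup W)+F(U\cap W)$ whenever $U\cap W\ne\emptyset$, and $F(U)-F(U+u)\ge a$ for all $U$ and all $u\in V\setminus U$.
\end{definition}
Each receiver $v\in U$ has its own measure $\sum_{w\in U}D_{vw}$ of how far $U$ has fallen behind. We take the average of these measures. Its second differences are only $O(K/|U|)$, so a concave term of total size $O(Kn\ln n)$ makes it submodular. With $h_j=1+\frac12+\dots+\frac1j$, define
\begin{equation}\label{eq:Phi}
\Phi_D(U)=\frac1{|U|}\sum_{v,w\in U}D_{vw}+K\Big(n+8\sum_{j=|U|+1}^nh_j\Big).
\end{equation}
\begin{framed}
\begin{lemma}\label{lem:env}
Let all entries of $D$ lie in $[-K,K]$.

\noindent(a) $\Phi_D$ is $9K$-steep, and $\Phi_D\le18Kn\ln n$.

\noindent(b) Suppose that the slot does not overflow. For $Y\ge0$, $b\in\{1,\beta\}$ and $0\le z\le\mu$, put
\[
F^b_z=Y-\nu+b\,(\Phi_{D^+}+\rho_z).
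\]
Then $F^b_z$ is $2K$-steep, and $Y+b\,\Phi_D\le F^b_\mu$.
\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:env}.\end{proof}
We regard link $e$ as $\mu_e$ \emph{units}, each able to carry one packet. The packet scheduler goes through the units of a slot in a fixed order, and $z$ records the units that remain. Its task is to turn the bound $F^b_\mu$ into the bound $F^b_0$, one unit at a time.

\subsection{Epochs}
Both policies work in \emph{epochs} of at least one slot. At the start $t_0$ of an epoch they set $D=0$ and $Y(t_0)=B(t_0)$. During the epoch,
\begin{equation}\label{eq:Y}
Y(t+1)=\big(Y(t)+A(t)-\nu\big)^+.
\end{equation}
Packets stay where they are when an epoch ends.
\begin{framed}
\begin{lemma}\label{lem:epoch}
Let $\Delta\ge c$ and $T=\lceil2\Delta/(\delta\lambda^*)\rceil$. Suppose that every epoch of an online policy has two properties.

\noindent(E1) $B(t)\le Y(t)+\Delta$ from the start of the epoch through the end of its last slot.

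\noindent(E2) Given the past at its start, the epoch has fewer than $T$ slots with probability at most $1/3$.

\noindent Then, from any initial state, $B(t)\le\big(B(0)-\delta\lambda^*t\big)^++Z(t)$, where $Z(t)\ge0$, $Z(t)/t\to0$ w.p.~1, and
\[
\E Z(t)\le4\Delta+\Var(A)/(2\delta\lambda^*).
\]
\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:epoch}.\end{proof}

\subsection{The Policy $\pi_1$}
Lov\'asz's argument needs integer-valued functions, and $\Phi_D$ is not integer-valued. Policy $\pi_1$ compensates with the additional term
\[
\Gamma(U)=\frac{n^2-|U|^2}{2\sqrt n}+\frac{\sqrt n}{2}\,(n-|U|)\ \le\ n^{3/2}.
\]
Within a slot, $f$ treats the packets already assigned to units as delivered.
\begin{framed}
\begin{lemma}\label{lem:int}
Let $F$ be $c$-steep. Consider a unit of $e=(u,w)$, and suppose that $f\le F+\Gamma+\rho_e$. If $f>F+\Gamma$ on some sets, let $W$ be their union. Then some packet that $u$ held at the start of the slot is at no node of $W$. Sending any such packet to $w$ results in $f\le F+\Gamma$.
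\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:int}.\end{proof}

\begin{framed}
\noindent\textbf{Algorithm 1: one slot of $\pi_1$.} Here $K=C_0\,c\ln^2n/\delta$, with $C_0$ a large absolute constant.
\begin{enumerate}
\item Draw $\mu$ and compute $D^+$. If the slot overflows, send nothing and end the epoch with this slot.
\item Otherwise set $z=\mu$. For each unit in turn, on link $e$, replace $z$ by $z-\one_e$. If $f\le F^1_z+\Gamma$ fails, assign to the unit the oldest packet provided by Lemma~\ref{lem:int} with $F=F_z^1$.
\item Send the assigned packets, replace $D$ by $D^+$, and update $Y$ by \eqref{eq:Y}.
\end{enumerate}
\end{framed}
A node $a$ belongs to $W$ exactly when $F+\Gamma-f$ has a negative minimum over the sets containing $w$ and $a$. This is a submodular minimization, which takes strongly polynomial time \cite{schrijver}. So, given the activation rule, a slot takes a number of arithmetic operations polynomial in $n$, $c$ and the number of outstanding packets.
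\begin{framed}
\begin{lemma}\label{lem:pi1}
Policy $\pi_1$ satisfies (E1) on every sample path with $\Delta=19Kn\ln n+n^{3/2}$. It satisfies (E2) with $1/4$ in place of $1/3$.
\end{lemma}
\end{framed}
\begin{proof}
We claim that $f\le Y+\Phi_D+\Gamma$ at the start of every slot of the epoch. This holds at $t_0$ because $f\le B(t_0)$. In a slot without overflow, Lemma~\ref{lem:env}(b) gives $f\le F^1_\mu+\Gamma$. Lemma~\ref{lem:int}, applied to each unit, then gives $f\le F^1_0+\Gamma=Y-\nu+\Phi_{D^+}+\Gamma$. The arrivals add $A(t)$ to $f$, and the claim follows from \eqref{eq:Y}. In an overflow slot $B-Y$ grows by at most $\nu\le K$. This proves (E1).

Since $\delta\lambda^*T\le3\Delta$ and $\Delta/K\le Cn^{3/2}$, Lemma~\ref{lem:counter} bounds the probability of an overflow within $T$ slots by $Cn^{7/2-C_0/160}$. This is at most $1/8$ for large $C_0$.
\end{proof}

\subsection{The Policy $\pi_2$}
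Policy $\pi_2$ does without $\Gamma$. It simulates a \emph{fluid} system with divisible packets and lets the real packets follow it at random. It stores distributions over sets of nodes, and we do not claim a polynomial running time for it.

The \emph{state} of a packet is a pair $s=(S^\circ,S)$. Here $S^\circ$ is the set of its holders at the start of the slot, and $S$ also includes the nodes to which it has been assigned during the slot. Write $s+w=(S^\circ,S+w)$. At the end of each slot, $S^\circ$ is set to $S$.

The fluid system keeps a probability distribution $m_i$ on states for each packet $i$. At the start of an epoch, or when $i$ arrives, $m_i$ is the point mass at the true state $s_i$. Put $m=\sum_im_i$ and $\bar f(U)=\sum_sm(s)\one[S\cap U=\emptyset]$. Let $\bar R_v$ be the mass delivered to $v$ so far in the epoch.
\begin{framed}
\begin{lemma}\label{lem:fluid}
Let $F$ be $2K$-steep, let $e=(u,w)$, and suppose that $\bar f\le F+\beta\rho_e$. Suppose also that the states with $u\in S\setminus S^\circ$ have total mass at most $c$. Then there is a function $q$ from states to $[0,1/K]$ such that:

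\noindent(i) $q(s)=0$ unless $u\in S^\circ$ and $w\notin S$;

\noindent(ii) $\sum_sm(s)q(s)\le\beta$;

\noindent(iii) moving the fraction $q(s)$ of every $m_i(s)$ to $s+w$ results in $\bar f\le F$.
\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:fluid}.\end{proof}
The second hypothesis will always hold, since at most $c$ units enter $u$ in a slot and each moves mass at most $1$.

\begin{framed}
\noindent\textbf{Algorithm 2: one slot of $\pi_2$.} Here $K=C_0\,c\ln^2(n/\delta)/\delta^2$, $\Delta=40Kn\ln n$ and $\alpha=\delta/6$, and $T$ is as in Lemma~\ref{lem:epoch}.
\begin{enumerate}
\item Draw $\mu$ and compute $D^+$. If the slot overflows, \emph{abort}.
\item Set $z=\mu$. For each unit in turn, on link $e$, replace $z$ by $z-\one_e$ and do the following.
\begin{enumerate}
\item Take $q$ from Lemma~\ref{lem:fluid} with $F=F^\beta_z$. Abort if $\sum_iq(s_i)>1$.
\item Assign at most one packet to the unit, choosing packet $i$ with probability $q(s_i)$. Update the fluid as in Lemma~\ref{lem:fluid}(iii).
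\item Abort if $f(\{v\})>\bar f(\{v\})+\alpha\bar R_v+K$ for some $v\in N$.
\end{enumerate}
\item Send the assigned packets and update $D$ and $Y$. End the epoch if it has lasted $T$ slots.
\end{enumerate}
To abort is to send nothing and end the epoch with this slot.
\end{framed}
\begin{framed}
\begin{lemma}\label{lem:pi2}
Policy $\pi_2$ satisfies (E1) on every sample path. It satisfies (E2) with $1/4$ in place of $1/3$.
\end{lemma}
\end{framed}
\begin{proof}See Appendix~\ref{app:pi2}.\end{proof}
Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:epoch}, \ref{lem:pi1} and~\ref{lem:pi2}, with $B(0)=0$.

\section{Broadcasting with Unknown Statistics}\label{sec:unknown}
So far the policies have used $p$ and $\epsilon$. We now let them estimate both. At each time $t_k=k!$, compute the empirical law $\hat p$ of the configurations and the empirical arrival rate $\hat\lambda$. Let $\hat\lambda^*$ be the value of \eqref{eq:cap} for $\hat p$. If $\hat\lambda\ge\hat\lambda^*$, idle until $t_{k+1}$. Otherwise start a new epoch and, until $t_{k+1}$, run the policy $\pi_j$ designed for $\hat p$ and
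\[
\hat\epsilon=\tfrac12\big(1-\hat\lambda/\hat\lambda^*\big).
\]
Use $\mu=0$ in configurations with $\hat p(\sigma)=0$. Call the resulting policy $\pi_j'$.
\begin{framed}
\begin{theorem}\label{thm:learn}
Suppose that $\E A^4<\infty$. The policies $\pi_1'$ and $\pi_2'$ are throughput-optimal on every network. If $\lambda=(1-\epsilon)\lambda^*$ with $\epsilon>0$, then $\limsup_t\E B(t)$ is at most an absolute constant times the right side of \eqref{eq:main1} and \eqref{eq:main2}, respectively.
\end{theorem}
\end{framed}
\begin{proof}See Appendix~\ref{app:learn}.\end{proof}

\section{Conclusion}\label{sec:concl}
Online forwarding without trees or coding achieves the broadcast capacity of any time-varying directed network in our model. Its backlog is within $O(\log^3n)$ of the worst-case optimum when $\epsilon\le n^{-1/2}$, when $\epsilon$ is fixed, and whenever packets are divisible.

We have not proved the bound $n\,\mathrm{polylog}(n)/\epsilon$ for indivisible packets over the whole range. In between, Corollary~\ref{cor} leaves a further factor of at most $1+n^{1/4}$. Our bounds also concern the packets missing at the worst receiver. For the packets missing at \emph{some} receiver, which govern the time to reach all nodes, they give only $(n-1)B(t)$. Closing these two gaps, and finding a distributed policy with the same backlog, remain open.

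\section{Appendix}
We use two classical inequalities.

\emph{Freedman's inequality} \cite{freedman}. Let $M_j$ be a martingale with $M_0=0$, increments of absolute value at most $R$, and conditional variances that sum to at most $\mathcal V$. Then $\PP(\max_j|M_j|\ge a)\le2\exp\big(-a^2/(2\mathcal V+2Ra)\big)$.

\emph{Kingman's bound} \cite{kingman}. A random walk from $0$ with i.i.d.\ steps of mean $-a<0$ and variance $\mathcal V$ has expected supremum at most $\mathcal V/(2a)$.

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}
Take the path $r=0\to1\to\dots\to n-1$ with all capacities equal to $c$. In each slot exactly one link, chosen uniformly, is ON. Then $\lambda^*=c/(n-1)$. Let $j=\lfloor1/(6\epsilon)\rfloor\ge1/(12\epsilon)$.

Consider $n-2$ consecutive blocks $[t_{i-1},t_i)$ of $(n-1)j^2$ slots each, with $t_{n-2}=t$. Let $S_i$ and $S_i'$ count the slots of block $i$ in which the links into $i$ and into $i+1$, respectively, are ON. Since $R_{i+1}\le R_i$ at all times, every policy satisfies
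\[
R_{i+1}(t_i)\le R_i(t_{i-1})+c\min\{S_i,S_i'\}.
\]
Hence $B(t)\ge A(t_0,t)-c\sum_i\min\{S_i,S_i'\}$.

The difference $X=S_i-S_i'$ is a sum of i.i.d.\ symmetric variables in $\{0,\pm1\}$. It has $\E X^2=2j^2$ and $\E X^4\le2j^2+3(2j^2)^2\le16j^4$. By H\"older's inequality, $\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}\ge j/\sqrt2$. Therefore $\E\min\{S_i,S_i'\}=j^2-\frac12\E|X|\le j^2-j/3$. The mean number of arrivals in a block is $(1-\epsilon)cj^2$, so
\[
\E B(t)\ge(n-2)\,c\,j\big(\tfrac13-\epsilon j\big)\ge\frac{c(n-2)}{72\epsilon}.\tag*{$\blacksquare$}
\]

\subsection{Proof of Lemma \ref{lem:counter}}\label{app:counter}
Fix $v$, drop the superscript $v$, and let $d(t)\in\mathbb R^V$ be row $v$ of $D$. Let $\kappa=\delta/(2K)$. Let $L$ be the Laplacian of the undirected graph with edge weights $\varphi_e$, and put $P=I-\kappa L$. The weighted degrees are at most $2\lambda^*\le K$. So $P$ is symmetric and doubly stochastic, with diagonal entries at least $1/2$.

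Given the past, the mean of $y_e$ is $\bar y_e=\beta\varphi_e+\kappa\varphi_e(d_w-d_u)$. The flow $\beta\varphi$ cancels the second term of \eqref{eq:D}. Thus
\begin{equation}\label{eq:lin}
d(t+1)=Pd(t)+\xi(t),\qquad\langle g,\xi(t)\rangle=-\sum_{e=(u,w)}(y_e-\bar y_e)(g_w-g_u)\quad\text{for all }g\in\mathbb R^V.
\end{equation}
After the first overflow slot we continue \eqref{eq:lin} with $\xi=0$. The $\xi(t)$ are then martingale differences at all times.

\paragraph{One slot.} For a probability vector $g$, put $\mathcal E(g)=\sum_{e=(u,w)}\varphi_e(\sqrt{g_w}-\sqrt{g_u})^2$. By \eqref{eq:mu} and \eqref{eq:y}, $\sum_ey_e(g_u+g_w)\le c$. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_ey_e(g_w-g_u)\Big)^2\le\sum_ey_e(\sqrt{g_w}+\sqrt{g_u})^2\,\sum_ey_e(\sqrt{g_w}-\sqrt{g_u})^2\le2c\sum_e\mu_e\theta_e(\sqrt{g_w}-\sqrt{g_u})^2.
\]
Since $\E\mu_e\theta_e=\varphi_e$, we obtain
\begin{equation}\label{eq:var}
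|\langle g,\xi(t)\rangle|\le2c,\qquad\Var\big(\langle g,\xi(t)\rangle\mid\text{past}\big)\le2c\,\mathcal E(g).
\end{equation}

\paragraph{Entropy.} Let $\mathrm{Ent}(g)=-\sum_wg_w\ln g_w$ and $g'=Pg$. The inequality $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives
\[
\mathrm{Ent}(g')-\mathrm{Ent}(g)=\sum_{w,u}P_{wu}\Big(g_u\ln\frac{g_u}{g'_w}-g_u+g'_w\Big)\ge\sum_{w,u}P_{wu}\big(\sqrt{g_u}-\sqrt{g'_w}\big)^2.
\]
We have $(\sqrt{g_u}-\sqrt{g_w})^2\le2(\sqrt{g_u}-\sqrt{g'_w})^2+2(\sqrt{g_w}-\sqrt{g'_w})^2$ and $\sum_{u\ne w}P_{wu}\le P_{ww}$. So the last sum is at least
\[
\tfrac12\sum_w\sum_{u\neq w}P_{wu}(\sqrt{g_u}-\sqrt{g_w})^2=\kappa\,\mathcal E(g).
\]
Entropy lies in $[0,\ln n]$. Summing along $g,Pg,P^2g,\dots$ therefore gives
\begin{equation}\label{eq:ent}
\sum_{j\ge0}\mathcal E(P^jg)\le\frac{\ln n}\kappa.
\end{equation}

\paragraph{A fixed time.} For $a\in V$ we have $d_a(t)=\sum_{s<t}\langle P^{t-1-s}\one_a,\xi(s)\rangle$. By \eqref{eq:var} and \eqref{eq:ent}, the conditional variances of these terms sum to at most $\mathcal V=4cK\ln n/\delta$. Freedman's inequality with $R=2c$ yields
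\[
\PP\big(|d_a(t)|\ge K/4\big)\le\zeta:=2\exp\big(-\delta K/(160\,c\ln n)\big).
\]

\paragraph{All times.} Cut time into blocks of $\tau=\lceil K/(16\delta\lambda^*)\rceil$ slots. Since $K\ge2\lambda^*$, we have $\tau\le K/(8\delta\lambda^*)$. As $\mathcal E(\one_a)\le2\lambda^*$, the conditional variances of $\xi_a$ over a block sum to at most $4c\lambda^*\tau\le\mathcal V$. So, except with probability $\zeta$, all partial sums of $\xi_a$ in the block are below $K/4$ in absolute value.

Up to and including the first overflow slot, the drift satisfies $|\kappa(Ld)_a|\le2\delta\lambda^*$, which adds up to at most $K/4$ over a block. Hence, except with probability $2\zeta$, the counter $d_a$ stays within $3K/4$ and does not cause the first overflow in this block. A union bound over the pairs $(v,a)$ and the $\lceil T/\tau\rceil$ blocks finishes the proof. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:env}}\label{app:env}
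(a) Write $\Phi_D(U)=H(U)+K\psi(|U|)$, following the two terms of \eqref{eq:Phi}. Let $k=|U|\ge1$, and let $a,a'\in N\setminus U$ be distinct. Put
\[
\Sigma=\sum_{v,w\in U}D_{vw},\qquad\Sigma_a=D_{aa}+\sum_{v\in U}(D_{va}+D_{av}).
\]
Then $|\Sigma|\le k^2K$ and $|\Sigma_a|\le(2k+1)K$. The first difference of $H$ satisfies
\[
|H(U+a)-H(U)|=\Big|\frac{\Sigma_a}{k+1}-\frac{\Sigma}{k(k+1)}\Big|\le3K.
\]
The second difference $H(U+a+a')-H(U+a)-H(U+a')+H(U)$ equals
\[
\frac{2\Sigma}{k(k+1)(k+2)}-\frac{\Sigma_a+\Sigma_{a'}}{(k+1)(k+2)}+\frac{D_{aa'}+D_{a'a}}{k+2}\ \le\ \frac{(8k+4)K}{(k+1)(k+2)}\ \le\ \frac{8K}{k+2}.
\]
On the other hand, $\psi(k)-\psi(k+1)=8h_{k+1}\ge12$ and $\psi(k+2)-2\psi(k+1)+\psi(k)=-8/(k+2)$.

So all second differences of $\Phi_D$ at nonempty sets are nonpositive. Adding them up over the sets between $U\cap W$ and $U\cup W$ gives the submodular inequality for intersecting pairs. Also $\Phi_D(U)-\Phi_D(U+a)\ge12K-3K=9K$. For the source we need $\Phi_D(U)\ge9K$, which follows from $H\ge-(n-1)K$ and $\psi\ge n+8$. Finally, $\Phi_D\le K(2n+8nh_n)\le18Kn\ln n$, because $h_n\le1+\ln n$ and $\ln n\ge1$.

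(b) The function $\rho_z$ is nonnegative and submodular, and $\rho_z(U+a)\le\rho_z(U)+c$ by \eqref{eq:mu}. Hence $F_z^b(U)-F_z^b(U+a)\ge\beta(9K-c)\ge2K$ for $a\in N\setminus U$, and $F^b_z(U)\ge9\beta K-\nu\ge2K$. So $F_z^b$ is $2K$-steep.

Now fix $v\in U$ and sum \eqref{eq:D} over $a\in U$. Links inside $U$ cancel, and $0\le y^v\le\mu$. Therefore
\[
\sum_{a\in U}D^+_{va}\ge\sum_{a\in U}D_{va}+\beta\lambda^*-\rho_\mu(U).
\]
Averaging over $v\in U$ gives $\Phi_D\le\Phi_{D^+}+\rho_\mu-\beta\lambda^*$. Multiply by $b$ and use $b\beta\lambda^*\ge\beta^2\lambda^*\ge\nu$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:epoch}}\label{app:epoch}
By (E1), starting a new epoch raises $Y$ by at most $\Delta$. Let $J(s,t)$ count the epochs that start at positive times in $[s,t]$. Unroll \eqref{eq:Y} back to the last time at which the positive part was used, or to time $0$. Since $\nu\ge\lambda+3\delta\lambda^*$, this gives
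\[
B(t)\le\big(B(0)-\delta\lambda^*t\big)^++Z_1(t)+Z_2(t)+\Delta,
\]
where
\[
Z_1(t)=\max_{0\le s\le t}\big[A(s,t)-(\lambda+\delta\lambda^*)(t-s)\big],\qquad Z_2(t)=\max_{0\le s\le t}\big[\Delta J(s,t)-\delta\lambda^*(t-s)\big].
\]
Kingman's bound gives $\E Z_1(t)\le\Var(A)/(2\delta\lambda^*)$. The strong law of large numbers gives $Z_1(t)/t\to0$.

Cut the times up to $t$ into blocks of $T$ consecutive integers, numbered backwards from $t$. If a block contains $k+1$ epoch starts, then the first $k$ of those epochs have fewer than $T$ slots. By (E2), this has probability at most $3^{-k}$ given the history before the block. So the counts in the blocks are jointly dominated by i.i.d.\ variables $1+G_i$ with $\PP(G_i\ge k)=3^{-k}$. Since $\delta\lambda^*T\ge2\Delta$, the variable $Z_2(t)$ is stochastically dominated by
\[
\Delta\Big(2+\sup_{j\ge0}\sum_{i\le j}(G_i-1)\Big).
\]
Here $\E G_i=1/2$ and $\Var G_i=3/4$, so Kingman's bound gives $\E Z_2(t)\le3\Delta$. By a Chernoff bound, the supremum has an exponential tail that does not depend on $t$. Hence $Z_2(t)/t\to0$ by the Borel--Cantelli lemma. Take $Z=Z_1+Z_2+\Delta$. \hfill$\blacksquare$

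\subsection{Proof of Lemma \ref{lem:int}}\label{app:int}
Let $\ell=F+\Gamma-f$. By hypothesis $\ell\ge-1$, and every set with $\ell<0$ contains $w$ and not $u$. The function $F-f$ is submodular on intersecting pairs. The quadratic part of $\Gamma$ strengthens this to
\begin{equation}\label{eq:strict}
\ell(U\cup U')\le\ell(U)+\ell(U')-\ell(U\cap U')-\frac{|U\setminus U'|\,|U'\setminus U|}{\sqrt n}\qquad(U\cap U'\ne\emptyset).
\end{equation}
Write $W=U_0\cup\dots\cup U_k$ with all $\ell(U_j)<0$ and with $k$ as small as possible. Then each $U_j$ has an element that lies in no other $U_i$. So $W_j=U_0\cup\dots\cup U_j$ satisfies $|W_{j-1}\setminus U_j|\ge j$ and $|U_j\setminus W_{j-1}|\ge1$. All these sets contain $w$, and \eqref{eq:strict} gives $\ell(W_j)\le\ell(W_{j-1})+1-j/\sqrt n$. Therefore
\[
\ell(W)\le k-\frac{k^2}{2\sqrt n}\le\frac{\sqrt n}2.
\]
We also have $\ell(W+u)\ge0$ and $\Gamma(W)-\Gamma(W+u)\ge\sqrt n/2$. Both remain true for $u=r$ under our convention. Hence
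\[
f(W)-f(W+u)\ge c+\frac{\sqrt n}2-\ell(W)+\ell(W+u)\ge c.
\]
So at least $c$ packets are at $u$ and nowhere in $W$. Since $u$ has an outgoing unit, at most $c-1$ packets are assigned to $u$ in this slot. One of these packets was therefore at $u$ when the slot began. Sending it to $w$ lowers $f(U)$ by $1$ whenever $w\in U\subseteq W$, and these sets include all those with $\ell<0$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:fluid}}\label{app:fluid}
Let $\gamma=\max_U(\bar f-F)(U)\le\beta$. We move mass in phases for as long as $\gamma>0$. Moving mass never increases $\bar f$, so every maximizer contains $w$ and not $u$. Since $\bar f-F$ is supermodular on intersecting pairs, the union $W$ of the maximizers is a maximizer.

At the start of a phase, $\bar f(W)-\bar f(W+u)\ge F(W)-F(W+u)\ge2K$. So the states with $u\in S^\circ$ and $S\cap W=\emptyset$ have total mass at least $2K-c\ge K$. Move mass from each such state $s$ to $s+w$, in proportion to its mass and at total speed $1$. Then $\bar f(U)$ falls at speed $1$ whenever $w\in U\subseteq W$. Thus $W$ remains a maximizer and $\gamma$ falls at speed $1$, until either $\gamma=0$ or a set not contained in $W$ becomes a maximizer. In the second case a new phase starts with a strictly larger $W$.

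The process ends after at most $n$ phases, with $\bar f\le F$, and moves total mass at most $\beta$. A phase that moves mass $a$ takes at most a fraction $a/K$ from any state. States with $w\notin S$ never gain mass. So the overall fraction $q(s)$ taken from each state is at most $1/K$. Set $q=0$ on states of mass zero. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:pi2}}\label{app:pi2}
\paragraph{Property (E1).} Lemmas~\ref{lem:env}(b) and~\ref{lem:fluid} give $\bar f\le Y+\beta\Phi_D$ at the start of every slot $t$ of the epoch, by the induction used for Lemma~\ref{lem:pi1}. At these times we also have $f(\{v\})\le\bar f(\{v\})+\alpha\bar R_v+K$. Indeed, this holds at $t_0$, it is tested after every unit, and arrivals change both sides equally. By \eqref{eq:Y},
\[
\bar f(\{v\})+\bar R_v\le B(t_0)+A(t_0,t)\le Y(t)+\nu T.
\]
Since $\delta\lambda^*T\le3\Delta$, we have $\alpha\nu T\le\Delta/2$. Therefore
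\[
f(\{v\})\le(1-\alpha)\bar f(\{v\})+\alpha\big(Y(t)+\nu T\big)+K\le Y(t)+18Kn\ln n+\Delta/2+K.
\]
In the last slot of the epoch, $B-Y$ grows by at most $\nu\le K$. As $18Kn\ln n+2K\le\Delta/2$, (E1) follows.

\paragraph{Property (E2).} By Lemma~\ref{lem:counter}, an overflow occurs within $T$ slots with probability at most $1/8$ when $C_0$ is large. It remains to treat the tests in steps 2(a) and 2(c).

Condition on the past at $t_0$, and on the arrivals and the vectors $\mu$ of the next $T$ slots. This fixes $D$, $Y$, the fluid and all the functions $q$, up to the first overflow. Only the choices in step 2(b) remain random.

Fix one test and a function $\omega$ from states to $[0,1]$. Let an \emph{isolated} packet move from $s$ to $s+w$ with probability $q(s)$ at each unit. For a packet $i$ that arrives before the test, $m_i$ is the law of the state of an isolated copy of $i$. At each moment before the test, let $b_i\in[0,1]$ be the expected value of $\omega$ at the test for an isolated packet that is now in the true state $s_i$. Before $i$ arrives, let $b_i$ be its value on arrival. The $b_i$ change only at units. Put
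\[
\chi(b)=b+\alpha b(1-b),\qquad X=\sum_i\chi(b_i),\qquad\eta=\alpha/8,
\]
and freeze $X$ if the epoch is aborted. We claim that $e^{\eta X}$ is a supermartingale.

Consider a unit with $q_i=q(s_i)\le1/2$ and $\sum_iq_i\le1$. Let $b_i^1$ and $b_i^0$ be the next value of $b_i$ if $i$ is chosen and if it is not. Put $\varrho_i=b_i^1-b_i^0$ and $z_i=\chi(b_i^1)-\chi(b_i^0)$, so that $|z_i|\le2|\varrho_i|$. Since $b_i=b_i^0+q_i\varrho_i$, we have
\[
\chi(b_i)=\chi(b_i^0)+q_iz_i+\alpha q_i(1-q_i)\varrho_i^2.
\]
At most one packet is chosen. So the next value $X'$ satisfies, given the past,
\begin{align*}
\E\,e^{\eta(X'-X)}&=\exp\Big(-\eta\sum_i\big[q_iz_i+\alpha q_i(1-q_i)\varrho_i^2\big]\Big)\Big(1+\sum_iq_i(e^{\eta z_i}-1)\Big)\\
&\le\exp\Big(\sum_iq_i\varrho_i^2\big(4\eta^2-\eta\alpha/2\big)\Big)=1,
\end{align*}
where we used $e^a-1\le a+a^2$ for $|a|\le1$. This proves the claim.

At the test, $X\ge\sum_i\omega(s_i)$. If $X_0$ is the initial value of $X$, Markov's inequality gives
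\begin{equation}\label{eq:conc}
\PP\Big(\text{the test is reached and }\sum_i\omega(s_i)>X_0+a\Big)\le e^{-\delta a/48}.
\end{equation}
Moreover, the initial values $b_i$ sum to $\sum_sm(s)\omega(s)$, with $m$ taken at the test.

For a test in step 2(a), take $\omega=Kq$. By Lemma~\ref{lem:fluid}(ii), $X_0\le(1+\alpha)\beta K\le K-5\delta K/6$. Apply \eqref{eq:conc} with $a=5\delta K/6$.

For the test of node $v$ in step 2(c), take $\omega(s)=\one[v\notin S]$. Initially $\sum_ib_i=\bar f(\{v\})$. Packets that $v$ held at $t_0$ have $b_i=0$, and the values $1-b_i$ of the other packets sum to $\bar R_v$. So $X_0\le\bar f(\{v\})+\alpha\bar R_v$. Apply \eqref{eq:conc} with $a=K$.

In both cases the test causes an abort with probability at most $e^{-\delta^2K/60}$. There are $n$ tests per unit. By \eqref{eq:mu}, the expected number of units in $T$ slots is at most $n^2\lambda^*T\le3n^2\Delta/\delta$. Put $k=\delta^2K\ge C_0\ln(n/\delta)$. Removing the conditioning, we find that some test causes an abort with probability at most $120\,n^5\delta^{-3}ke^{-k/60}$. This is below $1/8$ when $C_0$ is large. \hfill$\blacksquare$

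\subsection{Proof of Theorem \ref{thm:learn}}\label{app:learn}
Call the stage $[t_k,t_{k+1})$ \emph{good} if its estimates satisfy $|\hat\lambda-\lambda|+\|\hat p-p\|_1\le\eta$. The value \eqref{eq:cap} is continuous in $p$. So we can fix $\eta>0$, depending on the network and on $\epsilon$, such that every good stage has
\[
\hat\epsilon\ge\epsilon/4,\qquad\hat\lambda^*\ge\lambda^*/2,\qquad\lambda\le(1-\hat\epsilon)\hat\lambda^*,\qquad\hat T\eta\le1/12.
\]
Here $\hat T$ is the value of $T$ for the estimated parameters, and it is bounded because of the first two inequalities.

Property (E1) holds on every sample path. If the configurations had law $\hat p$, an epoch would have fewer than $\hat T$ slots with probability at most $1/4$. Replacing $\hat p$ by $p$ for $\hat T$ slots changes this probability by at most $\hat T\eta$, so (E2) holds. Thus Lemma~\ref{lem:epoch}, with the estimated parameters, applies during each good stage given the past.

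Let $t_k\le t\le t_{k+1}$ and $a=\epsilon\lambda^*/40$. If stages $k-1$ and $k$ are both good, two applications of the lemma give
\begin{equation}\label{eq:stage}
B(t)\le\big(A(0,t_{k-1})-a(t_k-t_{k-1})\big)^++Z'+Z''.
\end{equation}
Here $Z'$ and $Z''$ are the terms supplied by the lemma in the two stages, taken to be $0$ in a stage that is not good. Their means are at most a constant times the claimed bound. Since $t_k=k\,t_{k-1}$, the first term of \eqref{eq:stage} has mean tending to $0$ by Chebyshev's inequality.

By the fourth moment bound, one of the two stages fails to be good with probability $\zeta_k=O(t_{k-1}^{-2})$. Since $B(t)\le A(0,t)$, this event contributes at most $\lambda t\zeta_k+\sqrt{t\Var(A)\zeta_k}$ to $\E B(t)$. This tends to $0$, because $t\le k(k+1)t_{k-1}$. The bound on $\limsup_t\E B(t)$ follows.

Finally, $\sum_k\zeta_k<\infty$, so w.p.~1 inequality \eqref{eq:stage} holds for all large $t$. Its first term is eventually $0$ by the strong law. In the decomposition of Appendix~\ref{app:epoch}, the arrival parts of $Z'$ and $Z''$ are at most $\max_{s\le s'\le t}[A(s,s')-(\lambda+a)(s'-s)]=o(t)$. The other parts have exponential tails uniformly in $t$. Hence $B(t)/t\to0$ w.p.~1 for every $\lambda<\lambda^*$. \hfill$\blacksquare$

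\end{document}
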